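\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\pack}{pack}

\title[Sharp bounds for directional entropy]{Sharp Bounds for the Directional Entropy of Rank One $\mathbb Z^d$ Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
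\keywords{rank one actions, directional entropy, convex towers, Bernoulli shifts}
\subjclass[2020]{37A15, 37A35}

\begin{document}
\maketitle

\section{Introduction}

A measure preserving action of $\BZ^d$ is rank one if every measurable set can be approximated by unions of levels from one sequence of Rohlin towers. For $d=1$ such actions have long been a main source of examples in ergodic theory (see \cite{Orn72} and the survey \cite{F}). In every dimension they have entropy zero. When $d>1$, however, this says little about the individual transformations in the action. Rudolph \cite{Ru} built rank one $\BZ^2$ actions, with very long and thin rectangular towers, in which one generator is a Bernoulli shift of prescribed entropy. By contrast, every transformation in the actions built by Danilenko and Silva \cite{DS}, whose towers have bounded eccentricity, has entropy zero. One is led to ask how much entropy a given sequence of tower shapes can support.

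The natural invariant for this question is Milnor's $n$-dimensional entropy $h_n(T,V)$ of an action $T$ in the direction of an $n$-dimensional subspace $V$ of $\BR^d$ (see \cite{Mil}, \cite{BL}, \cite{Park}). The closest earlier work is that of Robinson and \c Sahin \cite{RS}. They consider a F\o lner sequence of rectangles with longest sides $\ell_j$ and shortest sides $s_j$, and their main theorem states that if $\log(\ell_j)/s_j\to0$, then $h_n(T,V)=0$ for every $V$ and every rank one action $T$ with these shapes. They also show that a rank one action along any F\o lner sequence of rectangles has a direction of entropy zero. Later work on rank one $\BZ^d$ actions and on directional dynamics has dealt with other properties, such as odometer factors \cite{JM} and weak mixing \cite{LLY}, \cite{RS2}, and we know of no improvement of these entropy results.

In this paper we find the exact bound, for each direction and for all convex tower shapes. Suppose the shape $R_j$ is the set of lattice points in a convex body $K_j$ whose inradius tends to infinity. Let $\sigma_V(K_j)$ be the largest $n$-dimensional volume of a section of $K_j$ parallel to $V$. We prove that
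\begin{equation}\label{intro}
h_n(T,V)\le\liminf_{j\to\infty}\frac{\log|R_j|}{\sigma_V(K_j)},
\end{equation}
even if the towers fill only a fixed fraction of the space. Conversely, suppose the shapes pack $\BZ^d$ with density tending to $1$, as the shapes of a rank one action must. We construct a rank one action along a subsequence of them for which (\ref{intro}), taken along that subsequence, is an equality in all directions at once, rational or not, and in all dimensions $n$. For a fixed $V$, every smaller value occurs as well. We also prove an upper bound for arbitrary shapes, with no convexity or F\o lner assumption, although we make no claim of sharpness in that generality.

For rectangles, it follows that the condition forcing all $n$-dimensional entropies to vanish is that $\log\ell_j$ be small compared with the product of the $n$ shortest sides. Thus the condition of \cite{RS} is optimal for $n=1$ and can be weakened for each $n\ge2$. (In the arXiv version of \cite{RS}, to which our references point, the hypothesis is printed as $\limsup\log(\ell_j)/s_j<\infty$, while the proof needs the limit to be $0$. We will see that under the printed hypothesis the conclusion is true for $n\ge2$ and false for $n=1$.) For parallelepipeds, the existence of a zero entropy direction fails completely: we obtain a rank one $\BZ^d$ action with infinite entropy in every proper direction, all of whose nontrivial elements are Bernoulli shifts. Directionally Bernoulli $\BZ^2$ actions of entropy zero were known among Gaussian actions \cite{FK}; the point here is that the action is rank one.

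The upper bound starts from a formula for directional entropy as an average over discrete planes, an idea that goes back to Sinai \cite{Si} and Park \cite{Park}. As in \cite{RS}, it exploits the fact that a name inside a tower is nearly determined by a level, but we use entire sections of the tower rather than small windows. The construction uses Ornstein's random spacers \cite{Orn72}, as Rudolph's does. Takeda \cite{Ta} has recently combined random spacers with large deviation estimates in a related problem, the sequence entropy of rank one transformations. What gives the exact constant here is an exponential moment inequality (Lemma~\ref{moment}) that passes from each tower to the next with a summable loss.

Section~\ref{s:def} contains the notation and the formula for directional entropy. Section~\ref{s:rank1} describes the classes of actions that we consider. In Section~\ref{s:main} we state the results, prove the upper bounds and derive the corollaries. The construction is postponed to Section~\ref{s:last}.

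\section{Notation and background on directional entropy}\label{s:def}

Throughout, $V$ is a subspace of $\BR^d$ of dimension $n$, $1\le n\le d$, and $\pi$ is the orthogonal projection onto $V^\perp$. We write $\vol_k$ for $k$-dimensional volume, with $\vol_0$ of a point equal to $1$. Let $\BB$ be the closed Euclidean unit ball and let $\Lambda_\rho=[-\rho,\rho]^d\cap\BZ^d$. Logarithms are natural, and $a_j\sim b_j$ means $a_j/b_j\to1$.

\subsection{Shapes}

By a {\em shape} we mean a nonempty finite set $R\subset\BZ^d$. Shapes $R_j$ form a {\em F\o lner sequence} if $|R_j\triangle(R_j+v)|=o(|R_j|)$ for each $v\in\BZ^d$. The {\em shadow} of a shape $R$, and the {\em largest section} of a convex body $K$, are
\begin{equation*}
\sh_V(R)=\vol_{d-n}\pi\big(R+[0,1]^d\big),\qquad
\sigma_V(K)=\max_{x\in\BR^d}\vol_n\big(K\cap(x+V)\big).
\end{equation*}

\begin{defn}
A sequence $\cR=\{R_j\}$ of shapes is a {\em convex sequence} if $R_j=K_j\cap\BZ^d$, where the $K_j$ are compact convex subsets of $\BR^d$ whose inradii tend to infinity.
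\end{defn}

We regard the bodies $K_j$ as part of the data. Translating them by integer vectors affects none of our statements, so we may assume when convenient that $r_j\BB\subseteq K_j$ with $r_j\to\infty$. In that case convexity gives
\begin{equation}\label{thicken}
tK_j+\rho\BB\subseteq(t+\rho/r_j)K_j\qquad(t,\rho\ge0).
\end{equation}

\begin{lem}\label{count}
A convex sequence is a F\o lner sequence. It satisfies $|R_j|\sim\vol_dK_j$ and $\sh_V(R_j)\le(1+o(1))\vol_{d-n}\pi K_j$.
\end{lem}

\begin{proof}
By (\ref{thicken}),
\begin{equation*}
(1-\sqrt d/r_j)K_j\subseteq R_j+[0,1]^d\subseteq(1+\sqrt d/r_j)K_j,
\end{equation*}
which gives both estimates. By the first estimate, the body $(1-|v|/r_j)K_j$ contains $(1-o(1))|R_j|$ lattice points, and these remain in $R_j$ after translation by $v$.
\end{proof}

\subsection{Partitions and towers}

Let $T$ be a measure preserving $\BZ^d$ action on a Lebesgue probability space $(X,\mu)$. Partitions are finite, and we identify a partition $\cP$ with the function that assigns to a point the label of its atom. For $F\subseteq\BR^d$ put
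\begin{equation*}
\cP^F=\bigvee_{w\in F\cap\BZ^d}T^{-w}\cP,
\end{equation*}
understood as a $\sigma$-algebra if $F\cap\BZ^d$ is infinite. We write $H(\cP)$ for the entropy of $\cP$, and $H_B(\cP)$ for its entropy with respect to $\mu(\,\cdot\mid B)$.

A {\em tower} of shape $R$ and {\em base} $B$, where $\mu(B)>0$, is a family of pairwise disjoint sets $T^wB$, $w\in R$, called {\em levels}. Their union $U$ is the {\em support} of the tower. The tower partition $\cT$ takes the value $w$ on $T^wB$ and the value $*$ off $U$.

\subsection{Directional entropy}\label{s:dirent}

Let $Q$ be a unit cube in $V$, and let $Q'$ be a unit cube in $V^\perp$ centered at the origin. Milnor's directional entropy, normalized as in \cite{RS}, is
\begin{equation*}
h_n(T,V)=\sup_{\cP}\ \sup_{m>0}\ \limsup_{t\to\infty}\frac1{t^n}H\big(\cP^{tQ+mQ'}\big).
\end{equation*}

It is convenient to replace the slabs $tQ+mQ'$ by discrete planes. After renumbering the coordinates we can write $V=\{(u,Mu):u\in\BR^n\}$ for a matrix $M$. Let $J=\det(I+M^tM)^{1/2}$ be the factor by which $u\mapsto(u,Mu)$ multiplies $n$-dimensional volume. Put $p(u,v)=v-Mu$ and $Y=[0,1)^{d-n}$. For $y\in\BR^{d-n}$ define
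\begin{equation*}
\Gamma_y=\{w\in\BZ^d:y\in p(w)+Y\}=\{(u,\lfloor Mu+y\rfloor):u\in\BZ^n\}.
\end{equation*}
Then $\Gamma_y-w=\Gamma_{y-p(w)}$ for all $w\in\BZ^d$. We call a finite set {\em flat} if it lies in some $\Gamma_y$. Subsets and integer translates of flat sets are flat, and so are finite subsets of $V\cap\BZ^d$.

The map $(u,y)\mapsto(u,Mu+y)$ preserves volume, so $y\mapsto\pi(0,y)$ multiplies volume by $1/J$. Since $\pi(x)=\pi(0,p(x))$, every shape $R$ satisfies
\begin{equation}\label{shadow}
\vol_{d-n}\{y:\Gamma_y\cap R\ne\emptyset\}\le\vol_{d-n}p\big(R+[0,1]^d\big)=J\sh_V(R).
\end{equation}

\begin{lem}\label{flat}
For a convex sequence and a fixed $V$, the largest flat subset of $R_j$ has at most $(1+o(1))\sigma_V(K_j)/J$ elements.
\end{lem}

\begin{proof}
To $(u,v)\in R_j\cap\Gamma_y$ attach the set $\{(x,Mx+y):x\in u+[0,1)^n\}$. These sets are disjoint subsets of the plane $(0,y)+V$, each of $n$-dimensional volume $J$. They lie within a distance $\rho$ of $K_j$, where $\rho$ depends only on $V$. By (\ref{thicken}), $J|R_j\cap\Gamma_y|\le(1+\rho/r_j)^n\sigma_V(K_j)$.
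\end{proof}

Order each $\Gamma_y$ by the lexicographic order of the coordinate $u$. If $y\in Y$ then $0\in\Gamma_y$, and we let $\Gamma_y^-$ be the set of points of $\Gamma_y$ that precede $0$. Define
\begin{equation*}
g(\cP)=\int_YH\big(\cP\mid\cP^{\Gamma_y^-}\big)\,dy.
\end{equation*}
The next lemma is a form of the integral representations in \cite{Si} and \cite{Park}. We include a proof because we need it for all $n$ and $d$.

\begin{lem}\label{formula}
We have $h_n(T,V)=J^{-1}\sup_\cP g(\cP)$. If $H(\cP^F)\ge c|F|$ for every flat set $F$, then $g(\cP)\ge c$.
\end{lem}

\begin{proof}
Let $\Omega\subset\BR^n$ be the projection of $Q$ to the first $n$ coordinates, and let $F_{t,y}=\{(u,v)\in\Gamma_y:u\in t\Omega\}$. Then $|F_{t,y}|=|t\Omega\cap\BZ^n|\sim t^n/J$. We claim that
\begin{equation}\label{average}
\lim_{t\to\infty}\frac1{t^n}\int_YH\big(\cP^{F_{t,y}}\big)\,dy=\frac{g(\cP)}J.
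\end{equation}
Expand the entropy by the chain rule, and translate the term belonging to $w=(u,v)$ by $-w$. The vector $y-p(w)$ is the fractional part of $y+Mu$, so it is uniformly distributed in $Y$ when $y$ is. The integral of this term is therefore
\begin{equation*}
\int_YH\big(\cP\mid\cP^{\{(u',v')\in\Gamma_y^-\,:\,u+u'\in t\Omega\}}\big)\,dy.
\end{equation*}
It lies between $g(\cP)$ and $H(\cP)$. If $u+[-\rho,\rho]^n\subseteq t\Omega$, which for fixed $\rho$ excludes only $o(t^n)$ terms, it is at most $\int_YH(\cP\mid\cP^{\Gamma_y^-\cap\Lambda_\rho})\,dy$. By the martingale theorem this decreases to $g(\cP)$ as $\rho\to\infty$. This proves (\ref{average}), and with it the second assertion.

Now fix $m\ge\sqrt d$. For large $t$ and $y\in Y$, the sets $F_{t,y}$ and $(tQ+mQ')\cap\BZ^d$ are both within a bounded Hausdorff distance of $tQ$. Hence there is a $\rho$, independent of $t$ and $y$, such that $\cQ=\cP^{\Lambda_\rho}$ satisfies
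\begin{equation*}
H\big(\cP^{tQ+mQ'}\big)\le H\big(\cQ^{F_{t,y}}\big)\quad\text{and}\quad
H\big(\cP^{F_{t,y}}\big)\le H\big(\cQ^{tQ+mQ'}\big).
\end{equation*}
Integrate over $Y$, apply (\ref{average}), and take suprema over $m$ and $\cP$.
\end{proof}

\section{Rank one and local rank one}\label{s:rank1}

We say that a sequence of towers with supports $U_j$ is {\em approximating} if for every measurable set $A$ there are unions $A_j$ of levels of the $j$th tower such that $\mu((A\cap U_j)\triangle A_j)\to0$.

\begin{defn}
Let $\cR=\{R_j\}$ be a sequence of shapes. A free action $T$ is {\em $\cR$ rank one} if it has an approximating sequence of towers of shapes $R_j$ with $\mu(U_j)\to1$.
\end{defn}

This is equivalent to the definition in \cite{RS}. It forces $|R_j|\to\infty$, and it implies that $T$ is ergodic \cite[Proposition 3.2]{RS}. The towers are not required to refine one another. Our upper bounds hold in the following larger class, modeled on the local rank one transformations discussed in \cite{F}.

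\begin{defn}
An ergodic action $T$ is {\em locally $\cR$ rank one} if it has an approximating sequence of towers of shapes $R_j$ with $\liminf\mu(U_j)>0$.
\end{defn}

We need this class even to treat rank one actions, because it allows us to discard levels. If $T$ is locally $\{R_j\}$ rank one, $R_j'\subseteq R_j$ and $\liminf|R_j'|/|R_j|>0$, then $T$ is locally $\{R_j'\}$ rank one.

Not every convex sequence carries a rank one action. Call $D\subseteq\BZ^d$ {\em $R$-separated} if the translates $c+R$, $c\in D$, are pairwise disjoint, and let
\begin{equation*}
\pack(R)=|R|\,\sup_D\ \limsup_{N\to\infty}\frac{|D\cap\Lambda_N|}{|\Lambda_N|},
\end{equation*}
where the supremum is over $R$-separated sets. We say that $\cR$ {\em almost tiles} if $\pack(R_j)\to1$. Rectangles and their images under $SL_d(\BZ)$ tile $\BZ^d$, so sequences of these have this property.

\begin{prop}\label{necessary}
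If there is an $\cR$ rank one action, then $\cR$ almost tiles.
\end{prop}

\begin{proof}
Let $B_j$ be the base of the $j$th tower. For almost every $x$ the set $\{v:T^vx\in B_j\}$ is $R_j$-separated, and by the ergodic theorem it has density $\mu(B_j)$. Thus $\pack(R_j)\ge\mu(U_j)$.
\end{proof}

\section{Tower geometry and directional entropy}\label{s:main}

Our first result applies to shapes of any kind.

\begin{thm}\label{general}
Suppose that $T$ is $\cR$ rank one, or that $\cR$ is a F\o lner sequence and $T$ is locally $\cR$ rank one. Then for every $V$,
\begin{equation*}
h_n(T,V)\le\liminf_{j\to\infty}\frac{\sh_V(R_j)}{|R_j|}\log|R_j|.
\end{equation*}
\end{thm}

\noindent{\bf Comment.} Let $\partial R=\{w\in R:w+\Lambda_1\not\subseteq R\}$. A plane parallel to $V$ that meets $R+[0,1]^d$ also meets $\partial R+[0,1]^d$, so $\sh_V(R)\le C_d|\partial R|$. Hence all directional entropies vanish if $\liminf|\partial R_j|\log|R_j|/|R_j|=0$. For rectangles this condition reads $\liminf\log(\ell_j)/s_j=0$, and we recover the main theorem of \cite{RS}.

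\medskip

The quotient $|R_j|/\sh_V(R_j)$ is the size of an average section. For a convex sequence it can be replaced by the size of the largest one. Put
\begin{equation*}
\lambda_j(V)=\frac{\log|R_j|}{\sigma_V(K_j)}.
\end{equation*}
The next two theorems together form our main result.

\begin{thm}\label{main}
Let $\cR$ be a convex sequence. If $T$ is locally $\cR$ rank one, and in particular if $T$ is $\cR$ rank one, then for all $1\le n\le d$ and every $n$-dimensional subspace $V$,
\begin{equation*}
h_n(T,V)\le\liminf_{j\to\infty}\lambda_j(V).
\end{equation*}
\end{thm}

\begin{thm}\label{sharp}
Let $\cR$ be a convex sequence that almost tiles. There exist $j_1<j_2<\cdots$ and an $\{R_{j_i}\}$ rank one action $T$ with the following properties.
\begin{enumerate}
\item[(a)] For all $1\le n\le d$ and every $n$-dimensional subspace $V$,
\begin{equation*}
h_n(T,V)=\liminf_{i\to\infty}\lambda_{j_i}(V).
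\end{equation*}
\item[(b)] If $v\in\BZ^d\setminus\{0\}$ and $h_1(T,\BR v)=\infty$, then $T^v$ is isomorphic to a Bernoulli shift of infinite entropy.
\end{enumerate}
Given infinite sets $I_1,I_2,\ldots\subseteq\BN$, one can also require that $j_i\in I_i$ for all $i$.
\end{thm}

We prove Theorem~\ref{sharp} in Section~\ref{s:last}. The two theorems determine all the entropies that the shapes permit in a given direction.

\begin{cor}\label{range}
Let $\cR$ be a convex sequence that almost tiles, and fix $V$ with $n<d$. As $T$ ranges over the actions that are rank one along some subsequence of $\cR$, the set of values of $h_n(T,V)$ is exactly the closed interval $[0,\limsup_j\lambda_j(V)]\subseteq[0,\infty]$.
\end{cor}

Now consider a F\o lner sequence of rectangles, given by $K_j=\prod_{i=1}^d[0,w_i^j]$ with integer sides $w_i^j\to\infty$. Let $\ell_j$ be the longest side, and let $s_j^{(n)}$ be the product of the $n$ shortest sides.

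\begin{cor}\label{rect}
Let $\cR$ be a F\o lner sequence of rectangles and let $1\le n\le d$. Every locally $\cR$ rank one action $T$ satisfies
\begin{equation*}
\sup_{\dim V=n}h_n(T,V)\le\liminf_{j\to\infty}\frac{\log|R_j|}{s_j^{(n)}}.
\end{equation*}
Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] $\log(\ell_j)/s_j^{(n)}\to0$.
\item[(ii)] Every action that is rank one along a subsequence of $\cR$ has $h_n(T,V)=0$ for all $n$-dimensional $V$.
\end{enumerate}
\end{cor}

If $\log(\ell_j)/s_j$ is bounded, then (i) holds for every $n\ge2$. For $n=1$ boundedness is not enough.

\begin{example}
For rectangles and a unit vector $u$ we have $\sigma_{\BR u}(K_j)=\min_iw_i^j/|u_i|$. If $K_j=[0,j]\times[0,\lceil e^{\alpha j}\rceil]$ with $\alpha>0$, then $\lambda_j(\BR u)\to\alpha|u_1|$. So there is a rank one action along a subsequence of these rectangles with $h_1(T,\BR u)=\alpha|u_1|$ for every unit vector $u$, and no action with these shapes has larger entropy in any direction.
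\end{example}

The last corollary shows that the zero entropy direction of \cite[Theorem 4.2]{RS} can disappear when the rectangles are sheared.

\begin{cor}\label{allbern}
For each $d\ge2$ there is a $\BZ^d$ action $T$, rank one along a F\o lner sequence of parallelepipeds, such that $h_n(T,V)=\infty$ for every $V$ with $1\le n<d$, and $T^v$ is a Bernoulli shift of infinite entropy for every $v\ne0$.
\end{cor}

\subsection{Information in a single tower}

Fix $V$ and a partition $\cP$. For $y\in Y$, let $f_y\ge0$ be the conditional information function of $\cP$ given $\cP^{\Gamma_y^-}$. We take the version given by the lower limit, as $\rho\to\infty$, of the conditional information given $\cP^{\Gamma_y^-\cap\Lambda_\rho}$. This version is jointly measurable in $y$ and $x$. Let
\begin{equation*}
f(x)=\int_Yf_y(x)\,dy,\qquad\text{so that}\qquad\int_Xf\,d\mu=g(\cP)<\infty.
\end{equation*}

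\begin{lem}\label{tower}
For every tower with shape $R$, base $B$ and support $U$,
\begin{equation}\label{towerineq}
\int_Uf\,d\mu\le\mu(B)\sum_{w\in R}H_{T^wB}(\cP)+J\sh_V(R)\,\mu(B)\log\frac1{\mu(B)}.
\end{equation}
\end{lem}

\begin{proof}
Fix $y\in\BR^{d-n}$ such that $F=R\cap\Gamma_y$ is not empty. For $w\in F$ let $\xi_w=\cP\circ T^w$, and let $\cF_w$ be the $\sigma$-algebra generated by the functions $\cP\circ T^{w'}$ with $w'\in\Gamma_y$ preceding $w$. The conditional information of $\xi_w$ given $\cF_w$ is $I_w=f_{y-p(w)}\circ T^w$. For each label $\alpha$ we therefore have
\begin{equation*}
\BE\big(\one_{\{\xi_w=\alpha\}}e^{I_w}\mid\cF_w\big)\le1.
\end{equation*}
If $w'\in F$ precedes $w$, then $\xi_{w'}$ and $I_{w'}$ are $\cF_w$-measurable. Put $I=\sum_{w\in F}I_w$. Conditioning successively, starting from the last point of $F$, we obtain $\int_Pe^I\,d\mu\le1$ for every atom $P$ of $\cP^F$. Jensen's inequality on $P\cap B$ now gives
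\begin{equation*}
\int_{P\cap B}I\,d\mu\le\mu(P\cap B)\log\frac1{\mu(P\cap B)}.
\end{equation*}
The sum of the right side over $P$ is $\mu(B)H_B(\cP^F)+\mu(B)\log(1/\mu(B))$. By subadditivity of entropy,
\begin{equation*}
\sum_{w\in R\cap\Gamma_y}\int_{T^wB}f_{y-p(w)}\,d\mu\le
\mu(B)\sum_{w\in R\cap\Gamma_y}H_{T^wB}(\cP)+\mu(B)\log\frac1{\mu(B)}.
\end{equation*}
Integrate over the set of $y$ with $R\cap\Gamma_y\ne\emptyset$. A point $w$ lies in $\Gamma_y$ exactly when $y-p(w)\in Y$, so the two sums become the first two terms of (\ref{towerineq}). The last term is estimated by (\ref{shadow}).
\end{proof}

\subsection{Proof of Theorem~\ref{general}}

Apply Lemma~\ref{tower} to the approximating towers $\cT_j$, with bases $B_j$, and divide by $\mu(U_j)=|R_j|\mu(B_j)$. We examine the three terms in turn.

We claim first that
\begin{equation}\label{equi}
\frac1{\mu(U_j)}\int_{U_j}f\,d\mu\to g(\cP).
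\end{equation}
This is clear if $\mu(U_j)\to1$. In the F\o lner case, $\mu(U_j\triangle T^vU_j)\to0$ for each $v$. So replacing $f$ by $|\Lambda_N|^{-1}\sum_{v\in\Lambda_N}f\circ T^v$, with $N$ fixed, changes the integral over $U_j$ by $o(1)$. By the mean ergodic theorem this average is as close as we like to the constant $g(\cP)$ in $L^1$. Since $\liminf\mu(U_j)>0$, (\ref{equi}) follows.

Next, with $\varphi(t)=-t\log t$,
\begin{equation*}
\mu(B_j)\sum_{w\in R_j}H_{T^wB_j}(\cP)=\sum_{P\in\cP}\int_{U_j}\varphi\big(\mu(P\mid\cT_j)\big)\,d\mu.
\end{equation*}
For any union $A_j$ of levels, $\int_{U_j}|\mu(P\mid\cT_j)-\one_P|\,d\mu\le2\mu((P\cap U_j)\triangle A_j)$, and the $A_j$ can be chosen so that this tends to $0$. As $\varphi$ is continuous and vanishes at $0$ and $1$, the displayed quantity tends to $0$.

Finally, $\log(1/\mu(B_j))=\log|R_j|-\log\mu(U_j)\sim\log|R_j|$. We conclude that
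\begin{equation*}
g(\cP)\le J\liminf_{j\to\infty}\frac{\sh_V(R_j)}{|R_j|}\log|R_j|,
\end{equation*}
and Lemma~\ref{formula} completes the proof.\qed

\subsection{Proof of Theorem~\ref{main}}

We keep only the part of each tower that lies near a largest section. Let $S_j$ be a section of $K_j$ parallel to $V$ of volume $\sigma_V(K_j)$. Fix $0<\eta<1$ and put
\begin{equation*}
K_j'=(1-\eta)S_j+\eta K_j\subseteq K_j,\qquad R_j'=K_j'\cap\BZ^d.
\end{equation*}
The convex body $K_j'$ contains a translate of $\eta K_j$. So, apart from finitely many terms, $\{R_j'\}$ is a convex sequence, and $\liminf|R_j'|/|R_j|\ge\eta^d$ by Lemma~\ref{count}. Hence $T$ is locally $\{R_j'\}$ rank one.

Every nonempty section of $K_j'$ parallel to $V$ contains a translate of $(1-\eta)S_j$. By Fubini's theorem,
\begin{equation*}
\vol_dK_j'\ge(1-\eta)^n\sigma_V(K_j)\vol_{d-n}\pi K_j'.
\end{equation*}
Theorem~\ref{general} and Lemma~\ref{count}, applied to $\{R_j'\}$, give
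\begin{equation*}
h_n(T,V)\le(1-\eta)^{-n}\liminf_{j\to\infty}\lambda_j(V).
\end{equation*}
Let $\eta\to0$.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{range}]
Let $\lambda=\limsup\lambda_j(V)$. By Theorem~\ref{main} no value exceeds $\lambda$. Pass to a subsequence on which $\lambda_j(V)\to\lambda$. Theorem~\ref{sharp} then gives the value $\lambda$.

Let $0\le c<\lambda$. In the coordinates of Section~\ref{s:dirent}, put
\begin{equation*}
K_j'=[0,j]^n\times[0,\ell_j']^{d-n},\qquad\ell_j'=j^2+\big\lceil\exp\big(cJj^n/(d-n)\big)\big\rceil.
\end{equation*}
Each section of $K_j'$ parallel to $V$ projects injectively into $[0,j]^n$, and for large $j$ the central section projects onto it. So $\sigma_V(K_j')=Jj^n$ for large $j$, and $\log|K_j'\cap\BZ^d|/\sigma_V(K_j')\to c$. Interleave $\{K_j\}$ and $\{K_j'\}$, and apply Theorem~\ref{sharp} with the sets $I_i$ chosen so that the selected shapes come alternately from the two sequences. The resulting action is rank one along a subsequence of $\cR$, and $h_n(T,V)=\min(c,\lambda)=c$.
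\end{proof}

\begin{proof}[Proof of Corollary~\ref{rect}]
Vaaler's theorem \cite{V} says that every $n$-dimensional central section of the unit cube has volume at least $1$. The diagonal map that takes the unit cube to $K_j$ multiplies $n$-dimensional volumes by at least $s_j^{(n)}$. Hence $\sigma_V(K_j)\ge s_j^{(n)}$, with equality when $V$ is spanned by the $n$ shortest edges. The inequality now follows from Theorem~\ref{main}. Since $\log\ell_j\le\log|R_j|\le d\log(\ell_j+1)$, it shows that (i) implies (ii).

If (i) fails, pass to a subsequence on which $\log(\ell_j)/s_j^{(n)}\ge c>0$ and the $n$ shortest edges span a fixed coordinate subspace $V$. Theorem~\ref{sharp} gives an action with $h_n(T,V)\ge c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{allbern}]
Let $u_j=(1,j,j^2,\dots,j^{d-1})$ and
\begin{equation*}
K_j=\big\{tu_j+(0,z):0\le t\le2^{2^j},\ z\in[0,j^d]^{d-1}\big\}.
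\end{equation*}
This is the image of a rectangle under an element of $SL_d(\BZ)$ whose inverse has norm $O(j^{d-1})$. So $R_j$ tiles $\BZ^d$ and the inradius of $K_j$ tends to infinity.

Let $V$ be a proper subspace, and let $\gamma$ be a nonzero linear functional vanishing on $V$. Then $\gamma(u_j)$ is a nonzero polynomial in $j$, so $|\gamma(u_j)|$ is bounded away from $0$ for large $j$. Two points in the same section of $K_j$ differ by a vector $tu_j+(0,z)\in V$ with $|z|=O(j^d)$. Applying $\gamma$ gives $t=O(j^d)$, so the section has diameter $O(j^{2d})$. Thus $\sigma_V(K_j)$ grows at most polynomially, while $\log|R_j|\ge2^j\log2$. It follows that $\lambda_j(V)\to\infty$ for every proper $V$, and Theorem~\ref{sharp} applies.
\end{proof}

\section{The proof of Theorem~\ref{sharp}}\label{s:last}

We build $T$ by cutting and stacking. Each copy of the $j$th tower is placed in a slightly larger cell inside the next tower, and is displaced at random within that cell. Convexity provides $|R_j|^{1-o(1)}$ possible displacements at a negligible cost in density. A plane parallel to $V$ can then gain about $\log|R_j|$ units of information from each copy that it crosses, and it crosses each copy in a set of volume at most $\sigma_V(K_j)$. The work lies in showing that this information survives the later stages. The construction makes no reference to $V$.

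\subsection{Two preliminary lemmas}

Assume that $r_j\BB\subseteq K_j$ with $r_j\to\infty$. A random field on $\BZ^d$, or a random subset of $\BZ^d$, is a {\em block factor} if it is obtained from an i.i.d.\ field with finitely many values by a translation invariant rule of finite range.

\begin{lem}\label{room}
For all large $j$ there are shapes $E_j\ni0$ and random sets $D_j\subseteq\BZ^d$ with the following properties, where $W_j=R_j-E_j$.
\begin{enumerate}
\item $\log|E_j|\sim\log|R_j|$.
\item $W_j$ lies in a translate of $t_jK_j$, where $t_j\to1$.
\item For each fixed $\rho$, the set $R_j^\rho=\{w\in\BZ^d:w+E_j+\Lambda_\rho\subseteq R_j\}$ satisfies $|R_j^\rho|\sim|R_j|$.
\item $D_j$ is a $W_j$-separated block factor, and $|R_j|\,\BP(0\in D_j)\to1$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop the index $j$. Let $\varepsilon=1/\log r$ and $E=\varepsilon K\cap\BZ^d$. Since $\varepsilon r\to\infty$, Lemma~\ref{count} gives $|E|\sim\varepsilon^d|R|$. This proves (1), because $\log\log r=o(\log|R|)$. By a classical theorem of Minkowski (see \cite{Sch}), $-K$ lies in a translate of $dK$, which gives (2) with $t=1+d\varepsilon$. By (\ref{thicken}), $R^\rho$ contains the lattice points of $(1-\varepsilon-\rho\sqrt d/r)K$, which gives (3).

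For (4), take an $R$-separated set $D'$ of upper density $(1-o(1))/|R|$, and let $\kappa=\sqrt d/r$. The bodies $c+(1-\kappa)K$, $c\in D'$, are pairwise disjoint. Indeed, a lattice point within distance $\sqrt d$ of a common point of two of them would lie in both of the corresponding translates of $R$. Dilating by $s=(t+\kappa)/(1-\kappa)$, we see that the bodies $sc+(t+\kappa)K$ are disjoint, and they contain the bodies $\lfloor sc\rfloor+tK$. So $\{\lfloor sc\rfloor:c\in D'\}$ is $W$-separated. Since $s\to1$, its upper density is $(1-o(1))/|R|$. Consequently there are an $N$ and a finite $W$-separated set $D''$ with
\begin{equation*}
D''+W\subseteq\Lambda_N,\qquad|D''|\,|R|\ge(1-o(1))|\Lambda_N|.
\end{equation*}

By the Rohlin lemma for $\BZ^d$ \cite{KW}, the fair coin shift on $\{0,1\}^{\BZ^d}$ has a tower of shape $\Lambda_N$ whose support has measure as close to $1$ as we wish. Approximate its base by a set depending on finitely many coordinates, and remove from this set its translates by the nonzero vectors of $\Lambda_{2N}$. The result is the base of a tower of shape $\Lambda_N$, it depends on finitely many coordinates, and the loss of measure is arbitrarily small. Let $G$ be the set of times at which a random point visits this base. Then $G$ is a $\Lambda_N$-separated block factor, and $D=G+D''$ satisfies (4).
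\end{proof}

The second lemma is a Chernoff bound. The device of splitting a sum into independent classes is due to Hoeffding \cite{Ho}; see also \cite{Ja}.

\begin{lem}\label{chernoff}
Let $(z_v)_{v\in\BZ^d}$ be independent, and let $\theta$ be a random field such that $\theta(w)$ is a function of $(z_v)_{v\in w+\Lambda_\rho}$, where $\rho\in\BN$. Let $E$ and $F$ be shapes, let $\phi_w$, $w\in F$, be functions with values in $[0,1]$, and put
\begin{equation*}
Z=\frac1{|E|}\sum_{b\in E}\ \prod_{w\in F}\phi_w(\theta(w+b)).
\end{equation*}
Then for $0<\delta\le1$ and $\tau>0$,
\begin{equation*}
\BP\big(Z>(1+\delta)\BE Z+\tau\big)\le\exp\Big(-\frac{\delta\tau|E|}{(4\rho+1)^d|F|^2}\Big).
\end{equation*}
\end{lem}

\begin{proof}
Let $\chi=(4\rho+1)^d|F|^2$. The term indexed by $b$ depends only on the variables in $F+b+\Lambda_\rho$, and two such sets meet only if $b-b'\in F-F+\Lambda_{2\rho}$. A greedy coloring therefore splits $E$ into $\chi$ classes, some possibly empty, within each of which the terms are independent. Let $S_i$ be the sum of the terms in the $i$th class. The terms lie in $[0,1]$ and $e^\delta-1\le\delta(1+\delta)$, so
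\begin{equation*}
\BE\exp\big(\delta(S_i-(1+\delta)\BE S_i)\big)\le1.
\end{equation*}
Averaging over $i$ and using convexity of the exponential, we get
\begin{equation*}
\BE\exp\big(\delta|E|\chi^{-1}(Z-(1+\delta)\BE Z)\big)\le1.
\end{equation*}
Now apply Markov's inequality.
\end{proof}

\subsection{The construction}

Call the disjoint sets $c+W_j$, $c\in D_j$, {\em cells}. Let $b_c$, $c\in\BZ^d$, be uniformly distributed in $E_j$, independent of each other and of $D_j$. The cell $c+W_j$ contains the copy $c-b_c+R_j$ of $R_j$. Define a random field $\zeta_j$ with alphabet $L_j=R_j\cup\{*\}$ by
\begin{equation*}
\zeta_j(w)=\begin{cases}w-c+b_c&\text{if $w\in c-b_c+R_j$ with $c\in D_j$,}\\ *&\text{if there is no such $c$.}\end{cases}
\end{equation*}
This is a block factor, and $\BP(\zeta_j(0)\ne*)=|R_j|\,\BP(0\in D_j)$. Choose $\rho_j\in\BN$ such that $W_j-W_j\subseteq\Lambda_{\rho_j}$, and such that the underlying i.i.d.\ variables in $w+\Lambda_{\rho_j}$ determine $\one_{D_j}(c)$ and $b_c$ for all $c\in w-W_j$.

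We select the subsequence inductively, and from now on we write $R_j$ for the $j$th selected shape, and similarly for $K_j$, $E_j$, $W_j$, $D_j$, $\zeta_j$, $\rho_j$ and $\lambda_j$. Each requirement on the next shape will be met by all sufficiently late terms of the original sequence, so the last assertion of the theorem will hold. Put
\begin{equation*}
\delta_j=2^{-j},\qquad N_j=\log|R_j|,\qquad\tau_j=N_j^8/|E_j|,\qquad\rho_0=0.
\end{equation*}
By Lemma~\ref{room} we can require that
\begin{equation}\label{core}
N_j\ge j^2\qquad\text{and}\qquad|R_j^{\rho_{j-1}}|\,\BP(0\in D_j)\ge1-\delta_j/4.
\end{equation}
In particular $\BP(\zeta_j(0)=*)\le\delta_j/4$.

Given $R_j$ and a candidate for $R_{j+1}$, let $\theta_j$ be the random field that agrees with $\zeta_j$ on the cells contained in $R_{j+1}$ and equals $*$ elsewhere. Which cells are kept depends on $D_j$ but not on the displacements $b_c$. Also,
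\begin{equation}\label{interior}
\theta_j(w)=\zeta_j(w)\qquad\text{if }w+\Lambda_{\rho_j}\subseteq R_{j+1}.
\end{equation}
We will choose one realization $\omega_j:\BZ^d\to L_j$ of $\theta_j$, and use it to stack the $j$th tower into the next. Set $\omega_j(*)=*$. For $k\le j$ define $\omega_{k,j}:\BZ^d\cup\{*\}\to L_k$ as follows: $\omega_{k,k}$ is the identity on $R_k$ and equals $*$ elsewhere, and $\omega_{k,j+1}=\omega_{k,j}\circ\omega_j$. Thus $\omega_{k,j}$ records how the levels of the $k$th tower sit in the $j$th, and it equals $*$ off $R_j$.

For $a>0$ and $\alpha\in L_k$, define $\psi_{a,\alpha}:L_k\to[0,e^a]$ by
\begin{equation*}
\psi_{a,\alpha}(*)=1,\qquad\psi_{a,\alpha}(\beta)=e^a\one_{\{\alpha\}}(\beta)\quad\text{for }\beta\in R_k.
\end{equation*}
Enumerate the positive rationals as $a_1,a_2,\dots$. Once $R_1,\dots,R_j$ and $\omega_1,\dots,\omega_{j-1}$ are chosen, let $\Phi_j$ be the finite set of functions $L_j\to[0,1]$ of the form
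\begin{equation*}
e^{-a}\psi_{a,\alpha}\circ\omega_{k,j}\quad\text{or}\quad\one_{\{\alpha\}}\circ\omega_{k,j},
\qquad k\le j,\ \ \alpha\in L_k,\ \ a\in\{a_1,\dots,a_j\}.
\end{equation*}

\begin{lem}\label{choice}
For every sufficiently late choice of $R_{j+1}$ there is a realization $\omega_j$ of $\theta_j$ that equals $*$ on at most $\delta_j|R_{j+1}|$ points of $R_{j+1}$, and satisfies
\begin{multline}\label{sample}
\frac1{|E_{j+1}|}\sum_{b\in E_{j+1}}\prod_{w\in F}\phi_w(\omega_j(w+b))\\
\le\frac{1+\delta_j}{|E_{j+1}|}\sum_{b\in E_{j+1}}\BE\prod_{w\in F}\phi_w(\theta_j(w+b))+\tau_{j+1}
\end{multline}
for all $F\subseteq W_{j+1}$ with $|F|\le N_{j+1}^2$ and all choices of $\phi_w\in\Phi_j$.
\end{lem}

\begin{proof}
By (\ref{interior}) and the F\o lner property, the expected proportion of points of $R_{j+1}$ at which $\theta_j=*$ is eventually at most $\delta_j/2$. So the first condition holds with probability at least $1/2$.

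Write $N=N_{j+1}$. By Lemmas~\ref{count} and~\ref{room}(2), $|W_{j+1}|\le(1+o(1))e^N$. The number of choices of $F$ and $(\phi_w)$ is therefore at most $(1+|W_{j+1}||\Phi_j|)^{N^2}$, which is eventually less than $\exp(2N^3)$. By Lemma~\ref{chernoff}, each instance of (\ref{sample}) fails with probability at most $\exp(-\delta_j(4\rho_j+1)^{-d}N^4)$. The probability that some instance fails tends to $0$ as $N\to\infty$.
\end{proof}

This completes the inductive choice. The copies of $R_j$ marked by $\omega_j$ are $c+R_j$, $c\in C_j$, where $C_j$ is $R_j$-separated, $C_j+R_j\subseteq R_{j+1}$ and $|C_j||R_j|\ge(1-\delta_j)|R_{j+1}|$. Thus
\begin{equation*}
m_j=\prod_{i\ge j}\frac{|C_i||R_i|}{|R_{i+1}|}
\end{equation*}
is positive and tends to $1$. Let
\begin{equation*}
X=\Big\{x\in\prod_jL_j:x_j=\omega_j(x_{j+1})\text{ for all }j\Big\}.
\end{equation*}
The conditions $\mu\{x_j=w\}=m_j/|R_j|$, $w\in R_j$, are consistent and define a probability measure on $X$. Given $v\in\BZ^d$, the F\o lner property shows that almost every $x$ has $x_j\in R_j$ and $x_j+v\in R_j$ for some $j$, and hence for all larger $j$. Let $T^vx$ be the point whose $j$th coordinate is $x_j+v$ for all large $j$. This is the usual cutting and stacking action, and it is free and measure preserving. The functions $\cT_j(x)=x_j$ are tower partitions of shapes $R_j$, with supports of measure $m_j$. They increase and generate, so $T$ is $\{R_j\}$ rank one.

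For $k\le j$ let $\xi^{k,j}=\omega_{k,j}\circ\zeta_j$. This block factor equals $*$ off the cells, and
\begin{equation}\label{oncell}
\xi^{k,j}(w)=\omega_{k,j}(w-c+b_c)\qquad\text{for }w\in c+W_j,\ c\in D_j.
\end{equation}

\begin{lem}\label{law}
For each $k$ and each finite $F\subset\BZ^d$, the law of $\xi^{k,j}|_F$ converges as $j\to\infty$ to the law of $(\cT_k\circ T^w)_{w\in F}$.
\end{lem}

\begin{proof}
Consider the stationary fields $\zeta_j$ and $(\cT_j\circ T^w)_w$. In each, a label $u\in R_j$ at $w$ forces the label $u+v$ at $w+v$ whenever $u+v\in R_j$. In particular all labels in $R_j$ are equally likely at the origin, while the probability of $*$ tends to $0$. By the F\o lner property, the laws of both fields on $F$ are within $o(1)$, in total variation, of the law of $(u+w)_{w\in F}$ with $u$ uniform in $R_j$. Now apply $\omega_{k,j}$, noting that $\cT_k=\omega_{k,j}\circ\cT_j$.
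\end{proof}

\subsection{Proof of part (a)}

Fix $V$ and let $\lambda=\liminf\lambda_j(V)$. By Theorem~\ref{main} it is enough to show that $Jh_n(T,V)\ge a$ for every rational $a$ with $0<a<J\lambda$. Fix such an $a$ and write $\psi_\alpha=\psi_{a,\alpha}$.

Let $q_j$ be the size of the largest flat subset of $W_j$. Lemmas~\ref{flat} and~\ref{room} give
\begin{equation}\label{sizes}
q_j\le(1+o(1))\frac{N_j}{J\lambda_j(V)}\qquad\text{and}\qquad\log\tau_j\sim-N_j.
\end{equation}
Hence $\limsup aq_j/N_j<1$. Since $N_j\ge j^2$, every sufficiently large $k$ satisfies $a\in\{a_1,\dots,a_k\}$ and
\begin{equation}\label{small}
q_j\le N_j^2\quad\text{and}\quad\tau_je^{aq_j}\le\delta_j\qquad\text{for all }j\ge k.
\end{equation}
Fix such a $k$, and put $\eta_j=\delta_k+2\sum_{k\le i<j}\delta_i\le5\delta_k$.

\begin{lem}\label{moment}
For all $j\ge k$, all flat sets $F$ and all $\alpha\in L_k^F$,
\begin{equation}\label{mom1}
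\frac1{|E_j|}\sum_{b\in E_j}\prod_{w\in F}\psi_{\alpha_w}\big(\omega_{k,j}(w+b)\big)\le e^{\eta_j|F|},
\end{equation}
and, for both $\theta=\zeta_j$ and $\theta=\theta_j$,
\begin{equation}\label{mom2}
\BE\prod_{w\in F}\psi_{\alpha_w}\big(\omega_{k,j}(\theta(w))\big)\le e^{\eta_j|F|}.
\end{equation}
\end{lem}

\begin{proof}
We first show that (\ref{mom1}) implies (\ref{mom2}) for the same $j$. Condition on $D_j$. Points outside the cells used by $\theta$ contribute the factor $\psi_{\alpha_w}(*)=1$. The cells that are used contribute independent factors. By (\ref{oncell}), the expectation of the factor from $c+W_j$ is the left side of (\ref{mom1}) for the flat set $(F-c)\cap W_j$. The sizes of these sets add up to at most $|F|$, and (\ref{mom2}) follows.

We prove (\ref{mom1}) by induction on $j$. A point $w\notin W_j$ contributes the factor $1$ for every $b\in E_j$. So in proving (\ref{mom1}) we may assume that $F\subseteq W_j$ and $1\le|F|\le q_j$.

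Let $j=k$. If $F+b$ misses $R_k$, the product equals $1$. Otherwise it vanishes unless $w+b=\alpha_w$ for some $w\in F$. This happens for at most $|F|$ values of $b$, and the product never exceeds $e^{aq_k}$. Since $1/|E_k|\le\tau_k$, (\ref{small}) shows that the average is at most $1+\delta_k|F|\le e^{\eta_k|F|}$.

Now assume (\ref{mom1}), and hence (\ref{mom2}), for $j$. Let $F\subseteq W_{j+1}$ be flat and nonempty. By (\ref{small}) we may apply (\ref{sample}) with $\phi_w=e^{-a}\psi_{\alpha_w}\circ\omega_{k,j}$. Multiply by $e^{a|F|}$, and estimate the expectations by (\ref{mom2}) for the flat sets $F+b$. The left side of (\ref{mom1}) for $j+1$ is then at most
\begin{equation*}
(1+\delta_j)e^{\eta_j|F|}+\tau_{j+1}e^{aq_{j+1}}\le(1+2\delta_j)e^{\eta_j|F|}\le e^{\eta_{j+1}|F|}.\qedhere
\end{equation*}
\end{proof}

Let $\nu(\alpha)$ be the number of $w\in F$ with $\alpha_w\ne*$. On the event $\xi^{k,j}|_F=\alpha$, the product in (\ref{mom2}) for $\theta=\zeta_j$ equals $e^{a\nu(\alpha)}$. So this event has probability at most $\exp(5\delta_k|F|-a\nu(\alpha))$. By Lemma~\ref{law}, the same bound holds for the measure of the atom of $\cT_k^F$ labeled $\alpha$. The mean of $\nu$ with respect to $\mu$ is $m_k|F|$, and therefore
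\begin{equation}\label{lower}
H(\cT_k^F)\ge(am_k-5\delta_k)|F|\qquad\text{for every flat }F.
\end{equation}
By Lemma~\ref{formula}, $Jh_n(T,V)\ge am_k-5\delta_k$. Letting $k\to\infty$ proves (a).\qed

\subsection{Proof of part (b)}

For two stationary processes with the same finite alphabet, let $\bar d_N$ be the least expected proportion of disagreements in a coupling of their first $N$ coordinates, and let $\bar d=\lim_N\bar d_N$. We use three theorems of Ornstein (see \cite{Orn70}, \cite{Orn74}). A factor of a Bernoulli shift is Bernoulli. A $\bar d$ limit of processes isomorphic to Bernoulli shifts is isomorphic to a Bernoulli shift. A transformation generated by an increasing sequence of Bernoulli factors is a Bernoulli shift, possibly of infinite entropy.

Let $V=\BR v$ and suppose that $h_1(T,V)=\infty$. By (a) and (\ref{sizes}), $q_j=o(N_j)$. Fix $k$. For all large $j$ we have
\begin{equation}\label{small2}
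q_{j+1}\le N_{j+1}^2\qquad\text{and}\qquad\tau_{j+1}|L_k|^{q_{j+1}}\le\delta_j.
\end{equation}
Let $\Xi_j$ be the process $(\xi^{k,j}(iv))_{i\in\BZ}$. It is a factor of the shift by $v$ on an i.i.d.\ field, so it is Bernoulli. We claim that, for $j\ge k$ satisfying (\ref{small2}),
\begin{equation}\label{dbar}
\bar d_N(\Xi_j,\Xi_{j+1})\le3\delta_j\qquad\text{for all }N.
\end{equation}

Let $F\subseteq R_{j+1}^{\rho_j}$ be flat. Let $P_F$ be the law of $\xi^{k,j}|_F$, and let $\widehat P_F$ be the law of $(\omega_{k,j+1}(w+b))_{w\in F}$ with $b$ uniform in $E_{j+1}$. By (\ref{interior}), $\theta_j=\zeta_j$ on $F+E_{j+1}$. Since $\zeta_j$ is stationary, (\ref{sample}) applied to the indicator functions in $\Phi_j$ gives
\begin{equation*}
\widehat P_F(\alpha)\le(1+\delta_j)P_F(\alpha)+\tau_{j+1}\qquad(\alpha\in L_k^F).
\end{equation*}
By (\ref{small2}), $\sum_\alpha(\widehat P_F(\alpha)-P_F(\alpha))^+\le2\delta_j$. So the two laws have a coupling in which the words differ with probability at most $2\delta_j$.

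Now condition on $D_{j+1}$, and for $c\in D_{j+1}$ let
\begin{equation*}
F_c=\{v,2v,\dots,Nv\}\cap\big(c+R_{j+1}^{\rho_j}\big).
\end{equation*}
By (\ref{oncell}), the words $\xi^{k,j+1}|_{F_c}$ are conditionally independent, with laws $\widehat P_{F_c-c}$. Take a copy of $\xi^{k,j}$ independent of $D_{j+1}$. The sets $F_c+\Lambda_{\rho_j}\subseteq c+R_{j+1}$ are pairwise disjoint, so the words $\xi^{k,j}|_{F_c}$ are also independent, with laws $P_{F_c-c}$. Couple the two words on each $F_c$ as above, independently for different $c$, extend this to a coupling of the remaining coordinates, and average over $D_{j+1}$. By (\ref{core}), a given point $iv$ lies in none of the $F_c$ with probability at most $\delta_{j+1}/4$. So the two processes disagree at $iv$ with probability at most $3\delta_j$. This proves (\ref{dbar}).

By (\ref{dbar}), the triangle inequality and Lemma~\ref{law}, the process $(\cT_k\circ T^{iv})_{i\in\BZ}$ is within $6\delta_j$ of $\Xi_j$ in $\bar d_N$, for all $N$ and all large $j$. It is therefore a $\bar d$ limit of Bernoulli processes, and the factor of $T^v$ generated by $\cT_k$ is Bernoulli. These factors increase with $k$ and generate, so $T^v$ is a Bernoulli shift. Its entropy is infinite by (\ref{lower}), since $\{v,\dots,Nv\}$ is flat and $a$ may be taken arbitrarily large.\qed

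\medskip

\noindent{\bf Comment.} The proof of (b) uses the assumption of infinite entropy in (\ref{small2}). We do not claim that $T^v$ is Bernoulli when its entropy is finite and positive, as is the case for the generator in Rudolph's example \cite{Ru}.

\end{document}
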